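\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\gE}{\mathfrak{g}_E}
\newcommand{\hg}{\hat{g}}
\newcommand{\dV}{\,\mathrm{dV}}
\newcommand{\cY}{\mathrm{Y}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The index-energy estimate for Yang--Mills connections]{An elliptic proof of the index-energy estimate for Yang--Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with a smaller constant, of the Gursky--Kelleher--Streets estimate for the index and nullity of a Yang--Mills connection in dimension four. The underlying Cwikel--Lieb--Rozenblum inequality on vector bundles is obtained from one integration by parts and Bessel's inequality, without heat kernels. It allows matrix-valued potentials, which reduces the algebra of the Jacobi operator to the computation of a trace.
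\end{abstract}

\maketitle

\section{Introduction}

The inequality of Cwikel, Lieb and Rozenblum (CLR) \cite{Cwikel,Lieb,Rozenblum} controls the number of bound states of a Schr\"odinger operator on $\mathbb{R}^n$, $n\geq 3$, by the $L^{n/2}$ norm of its potential. When $n=4$ this is an $L^2$ norm, and the potentials which arise in geometric variational problems are curvatures. The inequality therefore suggests that the Morse index of a critical point should be bounded by its energy.

Let $\nabla$ be a connection on a bundle $E$ over a closed, connected Riemannian four-manifold $(X^4,g)$, and suppose it is critical for the Yang--Mills energy $\int_X|F_\nabla|^2\dV_g$. Write $\imath(\nabla)$ and $\nu(\nabla)$ for its index and nullity. Urakawa \cite{Urakawa} estimated these in terms of $\|F_\nabla\|_{L^\infty}$ when the Ricci curvature is positive. Gursky--Kelleher--Streets \cite{GKS} found a conformally invariant bound which is linear in the energy, and showed that linear growth is optimal. Our purpose is to give a simpler proof of their theorem, in the following form.

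\begin{thm}\label{t:main}
Suppose $(X^4,g)$ is closed and connected, with Yamabe invariant $\cY(X^4,[g])>0$, Weyl tensor $W_g$ and Euler characteristic $\chi(X^4)$. Every non-flat Yang--Mills connection $\nabla$ on a vector bundle $E\to X^4$ with structure group $G\subset\SO(E)$ satisfies
\begin{align*}
\imath(\nabla)+\nu(\nabla)\leq \frac{456\dim(\gE)}{\cY(X^4,[g])^2}\Big\{&-12\pi^2\chi(X^4)+12\int_X|F_\nabla|^2\dV_g\\
&+3\sqrt2\int_X|W_g||F_\nabla|\dV_g+3\int_X|W_g|^2\dV_g\Big\}.
\end{align*}
\end{thm}

Flat connections are instantons, so this contains \cite[Theorem 1.1]{GKS}, where $X^4$ is oriented, $\nabla$ is not an instanton, and the constant is $144e^2\approx1064$. The analytic input is a CLR inequality for vector bundles, Theorem \ref{t:CLR} below. For scalar potentials it gives \cite[Theorem 2.1]{GKS} with $256$ in place of $36e^2\approx266$, so it can also be used in the applications to Einstein metrics and Betti numbers made there.

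The established ways of deducing a CLR inequality from a Sobolev inequality pass through the heat equation. The proof in \cite{GKS} follows Li--Yau \cite{LY}. It combines a differential inequality for a weighted heat trace, a comparison of bundle and scalar heat kernels, and the Birman--Schwinger principle. The Li--Yau method is also developed in \cite{LS,FLS,HPP}, and for operators on functions \cite{FLS} obtains a better constant than ours. The work closest to the present one is Frank's short proof of the CLR inequality \cite{Frank}, based on ideas of Rumin \cite{Rumin}. It covers matrix-valued potentials, but assumes a pointwise bound on the spectral density \cite[Theorem 3.2]{Frank}. In our setting one would still have to supply that bound, by Nash's heat kernel estimate and semigroup domination.

We keep the Rumin--Frank scheme, in which a basis orthonormal for the energy is split into low and high frequencies, but we make the splitting with the resolvent. The only estimate then needed is an $L^1\to L^{4/3}$ bound, and we prove it directly on the bundle with a single test section (Lemma \ref{l:resolvent}). Testing against a bounded function of the solution is a classical device for equations with $L^1$ data \cite{Stampacchia,BG}, and choosing the splitting scale point by point goes back to Hedberg \cite{Hedberg}. The geometric half of the proof follows the plan of \cite{GKS}: we choose a conformal metric as in \cite{Gursky,GKSgap} and apply the Chern--Gauss--Bonnet formula. However, since our potential may be a matrix, we need neither the operator norm estimates of \cite[\S3.2]{GKS} nor the parameter-dependent splitting of the Jacobi operator used there. We also do not invoke the gap theorem of \cite{GKSgap}, as the integrated Bochner formula suffices.

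\section{A general index estimate}\label{s:general}

Throughout this section $(X^4,g)$ is closed, with scalar curvature $R\geq0$ and $\cY=\cY(X^4,[g])>0$. Let $\mathcal E\to X^4$ be a real vector bundle with a metric and a compatible connection $\nabla$, and set
\[
L=\nabla^*\nabla+\tfrac16R,\qquad Q(u)=\int_X\big(|\nabla u|^2+\tfrac16R|u|^2\big)\dV .
\]
If $V$ is a symmetric endomorphism of $\mathcal E$, then $\tr V_+^2$ denotes the sum of the squares of its positive eigenvalues at each point. We will prove

\begin{thm}\label{t:CLR}
Let $V$ be a continuous symmetric endomorphism of $\mathcal E$. The number $N_0(L-V)$ of non-positive eigenvalues of $L-V$, counted with multiplicity, satisfies
\[
N_0(L-V)\leq\frac{256}{\cY^2}\int_X\tr V_+^2\dV .
\]
In particular, if $V$ is a function, then $N_0(L-V)\leq256\rank(\mathcal E)\|V\|_{L^2}^2/\cY^2$.
\end{thm}

The proof is given after one lemma and its dual form. Put $S=\cY/6$. The definition of $\cY$ says that every Lipschitz function $h$ satisfies
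\begin{equation}\label{e:sob}
S\|h\|_{L^4}^2\leq\int_X\big(|\nabla h|^2+\tfrac16Rh^2\big)\dV .
\end{equation}
By Kato's inequality $|\nabla|u||\leq|\nabla u|$, we also have $S\|u\|_{L^4}^2\leq Q(u)$ for sections. Thus $Q$ is positive definite and the eigenvalues of $L$ are positive.

\begin{lemma}\label{l:resolvent}
For every $m>0$ and every smooth section $p$ of $\mathcal E$,
\[
\|p\|_{L^{4/3}}^2\leq\frac{4}{3Sm}\,\|(L+m)p\|_{L^1}^2 .
\]
\end{lemma}

\begin{proof}
We pair $(L+m)p$ with a bounded section, chosen so that the term $m$ controls $|p|^{4/3}$ where $p$ is small and the Sobolev inequality controls it where $p$ is large. Define
\[
\psi(s)=\begin{cases}s^{1/3},&0\leq s\leq1,\\ 2-s^{-1/3},&s\geq1,\end{cases}
\qquad
\phi(s)=\begin{cases}\frac12s^{2/3},&0\leq s\leq1,\\ s^{1/3}-\frac12,&s\geq1.\end{cases}
\]
Both functions are increasing and $C^1$ on $(0,\infty)$, and
\begin{equation}\label{e:psi}
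0\leq\psi\leq2,\qquad\psi'=3(\phi')^2,\qquad s^{4/3}\leq\phi(s)^4+s\psi(s).
\end{equation}
The last inequality is clear for $s\leq1$. For $s=t^3\geq1$ its right side exceeds its left by $\frac12t(t-1)+\frac1{16}$.

We may assume $p\not\equiv0$, and scale $p$ so that $\|(L+m)p\|_{L^1}=9S^2/(2m)$. Let $f=|p|$. To stay away from the zeros of $f$, fix $\epsilon>0$ and put $\psi_\epsilon=(\psi-\psi(\epsilon))_+$ and $\phi_\epsilon=(\phi-\phi(\epsilon))_+$. The Cauchy--Schwarz inequality on $[\epsilon,s]$ gives $3\phi_\epsilon(s)^2\leq s\psi_\epsilon(s)$. The section $\sigma=\psi_\epsilon(f)\,p/f$ is Lipschitz, vanishes on $\{f\leq\epsilon\}$, and has $|\sigma|\leq2$. On $\{f>\epsilon\}$,
\[
\ip{\nabla p,\nabla\sigma}=\psi'(f)|\nabla f|^2+\frac{\psi_\epsilon(f)}{f}\big(|\nabla p|^2-|\nabla f|^2\big)\geq3|\nabla\phi_\epsilon(f)|^2,
\]
and on $\{f\leq\epsilon\}$ both sides vanish almost everywhere. Integrating by parts and using $R\geq0$, we find
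\[
\frac{9S^2}{m}\geq\int_X\ip{(L+m)p,\sigma}\dV\geq3\int_X\big(|\nabla\phi_\epsilon(f)|^2+\tfrac16R\,\phi_\epsilon(f)^2\big)\dV+m\int_Xf\psi_\epsilon(f)\dV .
\]
Apply \eqref{e:sob} and let $\epsilon\to0$ to obtain
\begin{equation}\label{e:test}
3S\|\phi(f)\|_{L^4}^2+m\int_Xf\psi(f)\dV\leq\frac{9S^2}{m}.
\end{equation}
In particular $m\|\phi(f)\|_{L^4}^2\leq3S$. Hence, by \eqref{e:psi} and \eqref{e:test},
\[
m\int_Xf^{4/3}\dV\leq m\|\phi(f)\|_{L^4}^4+m\int_Xf\psi(f)\dV\leq\frac{9S^2}{m}.
\]
This says that $\|p\|_{L^{4/3}}^2\leq(3S/m)^3$, which is the claim under our normalization.
\end{proof}

\begin{cor}\label{c:sup}
Let $P_m=m(L+m)^{-1}$ and $K=48/\cY^2$. Then $\|P_mu\|_{L^\infty}^2\leq Km\,Q(u)$ for every $m>0$ and every smooth section $u$.
\end{cor}

\begin{proof}
Given a smooth section $\eta$ with $\|\eta\|_{L^1}=1$, let $p=(L+m)^{-1}\eta$. Then
\[
\Big(\int_X\ip{P_mu,\eta}\dV\Big)^2=m^2\Big(\int_X\ip{u,p}\dV\Big)^2\leq m^2\|u\|_{L^4}^2\|p\|_{L^{4/3}}^2\leq\frac{4m}{3S^2}\,Q(u).
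\]
Take the supremum over $\eta$, and note that $4/(3S^2)=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CLR}]
By approximating $V$ uniformly from above, we may assume it is smooth. Let $N=N_0(L-V)$. The eigensections of $L-V$ with non-positive eigenvalue span an $N$-dimensional space of smooth sections, on which $Q(u)\leq\int_X\ip{Vu,u}\dV$. If $u_1,\dots,u_N$ is a $Q$-orthonormal basis of this space, then
\begin{equation}\label{e:N}
N\leq\int_X\sum_i\ip{Vu_i,u_i}\dV .
\end{equation}

For $s>0$ let $T_s=sL(L+s)^{-2}$. Every smooth section $u$ satisfies
\begin{equation}\label{e:split}
u=P_mu+\int_m^\infty T_su\,\frac{ds}{s},\qquad\int_0^\infty\|T_su\|_{L^2}^2\,ds=\tfrac13Q(u).
\end{equation}
Indeed, on an eigensection of $L$ with eigenvalue $\lambda>0$ these are the identities
\[
1=\frac{m}{\lambda+m}+\int_m^\infty\frac{\lambda\,ds}{(\lambda+s)^2},\qquad\int_0^\infty\frac{s^2\lambda^2\,ds}{(\lambda+s)^4}=\frac\lambda3 .
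\]
The first formula in \eqref{e:split} holds at every point, because the eigensection expansion of a smooth section converges absolutely and uniformly.

Fix $x\in X$ and a unit vector $\xi\in\mathcal E_x$. By \eqref{e:split} and the Cauchy--Schwarz inequality,
\[
\ip{u_i(x),\xi}^2\leq2\ip{P_mu_i(x),\xi}^2+\frac2m\int_0^\infty\ip{T_su_i(x),\xi}^2ds .
\]
Corollary \ref{c:sup} shows that the linear functional $u\mapsto\ip{P_mu(x),\xi}$ has norm at most $\sqrt{Km}$ with respect to $Q$. Bessel's inequality therefore gives $\sum_i\ip{P_mu_i(x),\xi}^2\leq Km$, and so
\[
\sum_i\ip{u_i(x),\xi}^2\leq2Km+\frac2m\sum_i\int_0^\infty\ip{T_su_i(x),\xi}^2ds\qquad\text{for all }m>0 .
\]
Now let $\xi$ run through an orthonormal eigenbasis of $V(x)$. If $\xi$ has eigenvalue $\mu>0$, take $m=\frac43\mu$ and multiply by $\mu$. Summing, and discarding the contribution of the eigenvalues $\mu\leq0$, we get
\[
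\sum_i\ip{Vu_i,u_i}(x)\leq\tfrac83K\tr V_+^2(x)+\tfrac32\sum_i\int_0^\infty|T_su_i(x)|^2\,ds .
\]
Integrate over $X$. By \eqref{e:N} and the second formula in \eqref{e:split},
\[
N\leq\tfrac83K\int_X\tr V_+^2\dV+\tfrac12N .
\]
Since $\frac{16}3K=256/\cY^2$, the theorem follows.
\end{proof}

\section{The index of a Yang--Mills connection}

\subsection{Background}

Let $\gE\subset\mathfrak{so}(E)$ be the adjoint bundle, $d$ its rank, and $F=F_\nabla$. Our norms are those of \cite{GKS}. Thus $|A|^2=-\frac12\tr A^2$ for $A\in\gE$, and in an orthonormal frame $|F|^2=\sum_{i<j}|F_{ij}|^2$. The trace-free Ricci tensor $Z=\Ric-\frac14Rg$ has $|Z|^2=\sum_{i,j}Z_{ij}^2$, and $|W|$ is the Hilbert--Schmidt norm of $W$ as an endomorphism of $\Lambda^2$. With these conventions the Chern--Gauss--Bonnet formula reads
\begin{equation}\label{e:CGB}
\tfrac34\int_X|Z|^2\dV=-12\pi^2\chi(X^4)+\tfrac32\int_X|W|^2\dV+\tfrac1{16}\int_XR^2\dV .
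\end{equation}

We use three standard facts from Bourguignon--Lawson \cite{BL}. The first is the commutator bound \cite[Lemma 2.30]{BL},
\begin{equation}\label{e:bracket}
|[A,B]|\leq\sqrt2\,|A||B|,\qquad A,B\in\gE .
\end{equation}
The second is the Bochner formula for $\gE$-valued two-forms \cite[\S3]{BL}. The curvature of a Yang--Mills connection is harmonic, and in dimension four the integrated formula becomes
\begin{equation}\label{e:bochner}
0=\int_X\Big(|\nabla F|^2+\tfrac13R|F|^2-2\ip{W(F),F}+\sum_{i,j,k}\ip{[F_{ji},F_{jk}],F_{ik}}\Big)\dV .
\end{equation}
The third is the second variation formula \cite[Theorem 6.8]{BL}. On divergence-free $\gE$-valued one-forms $B$, the Hessian of the energy is $2\int_X\ip{\mathcal JB,B}\dV$, where
\begin{equation}\label{e:jacobi}
\mathcal J=\nabla^*\nabla+\tfrac14R-V,\qquad(VB)_i=-\sum_j\big(Z_{ij}B_j+2[F_{ji},B_j]\big).
\end{equation}
Hence $\imath(\nabla)+\nu(\nabla)$ is the largest dimension of a space of divergence-free forms on which $\int_X\ip{\mathcal JB,B}\dV\leq0$. This number is conformally invariant: the energy is conformally invariant, its Hessian descends to the quotient by infinitesimal gauge transformations, and for each metric the divergence-free forms represent that quotient.

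\subsection{Algebraic estimates}

We need one pointwise bound for each of \eqref{e:jacobi} and \eqref{e:bochner}.

\begin{lemma}\label{l:trace}
The endomorphism $V$ in \eqref{e:jacobi} is symmetric, and $\tr V^2\leq d\,(|Z|^2+16|F|^2)$.
\end{lemma}

\begin{proof}
View $V$ as a $4\times4$ matrix with entries $V_{ij}=-Z_{ij}I-2\ad F_{ji}$ acting on $\gE$. Since $\ad F_{ji}$ is skew-symmetric, $V_{ij}^{T}=V_{ji}$, and the two terms of $V_{ij}$ are orthogonal in the Hilbert--Schmidt inner product. By \eqref{e:bracket},
\[
\tr V^2=\sum_{i,j}\big(d\,Z_{ij}^2+4|\ad F_{ij}|_{HS}^2\big)\leq d\,|Z|^2+8d\sum_{i,j}|F_{ij}|^2=d\,(|Z|^2+16|F|^2).\qedhere
\]
\end{proof}

The second bound is well known (cf.\ \cite{BL,GKSgap}), and we include the computation to fix the constants. Define
\[
\Theta_g=2\sqrt6\,|W_g|+4\sqrt3\,|F|_g .
\]

\begin{lemma}\label{l:bochner}
The integrand in \eqref{e:bochner} is at least $\frac13(R-\Theta_g)|F|^2$.
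\end{lemma}

\begin{proof}
At each point $W$ consists of two trace-free symmetric $3\times3$ blocks, so its eigenvalues are at most $\sqrt{2/3}\,|W|$. Thus $2\ip{W(F),F}\leq\frac{2\sqrt6}{3}|W||F|^2$. For the cubic term, put $a_{ij}=|F_{ij}|$ and
\[
x=(a_{12}^2+a_{34}^2)^{1/2},\qquad y=(a_{13}^2+a_{24}^2)^{1/2},\qquad z=(a_{14}^2+a_{23}^2)^{1/2},
\]
so that $x^2+y^2+z^2=|F|^2$. By the Cauchy--Schwarz and arithmetic-geometric mean inequalities,
\[
\sum_{i<j<k}a_{ij}a_{jk}a_{ik}=a_{12}(a_{13}a_{23}+a_{14}a_{24})+a_{34}(a_{13}a_{14}+a_{23}a_{24})\leq\sqrt2\,xyz\leq\tfrac{\sqrt2}{3\sqrt3}|F|^3 .
\]
By \eqref{e:bracket}, the absolute value of the cubic term is at most $6\sqrt2$ times this sum, hence at most $\frac{4\sqrt3}{3}|F|^3$.
\end{proof}

\subsection{A conformal representative}

The following choice of metric is a variant of those in \cite{Gursky,GKSgap,GKS}. It is the only place where we use that $\nabla$ is not flat.

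\begin{prop}\label{p:gauge}
Under the hypotheses of Theorem \ref{t:main}, for every $\epsilon>0$ there is a smooth metric $\hg\in[g]$ with
\[
R_{\hg}>0,\qquad\int_XR_{\hg}^2\dV_{\hg}\leq\int_X\Theta_g^2\dV_g+\epsilon .
\]
\end{prop}

\begin{proof}
Choose a smooth function $\beta>\Theta_g$ with $\int_X\beta^2\dV_g\leq\int_X\Theta_g^2\dV_g+\epsilon$. Let $w>0$ be a first eigenfunction of the linear problem
\[
-6\Delta_gw+R_gw=\lambda\beta w .
\]
Then $\lambda>0$, because the Yamabe invariant is positive. The metric $\hg=w^2g$ has $R_{\hg}=\lambda w^{-2}\beta>0$ and $\Theta_{\hg}=w^{-2}\Theta_g$, and $\nabla$ is Yang--Mills with respect to $\hg$. If $\lambda\geq1$, then $R_{\hg}>\Theta_{\hg}$ everywhere, and \eqref{e:bochner} and Lemma \ref{l:bochner}, applied in the metric $\hg$, force $F\equiv0$. Therefore $\lambda<1$, and the claim follows from $\int_XR_{\hg}^2\dV_{\hg}=\lambda^2\int_X\beta^2\dV_g$.
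\end{proof}

\subsection{The proof of Theorem \ref{t:main}}

Both sides of the inequality are conformally invariant, so we may fix $\epsilon>0$ and compute in the metric of Proposition \ref{p:gauge}. Since $R>0$, formula \eqref{e:jacobi} gives $\mathcal J\geq L-V$ on $\mathcal E=\Lambda^1\otimes\gE$. By the min-max principle, Theorem \ref{t:CLR} and Lemma \ref{l:trace},
\[
\imath(\nabla)+\nu(\nabla)\leq N_0(L-V)\leq\frac{256\,d}{\cY^2}\int_X\big(|Z|^2+16|F|^2\big)\dV\leq\frac{4096\,d}{9\cY^2}\int_X\big(\tfrac34|Z|^2+9|F|^2\big)\dV .
\]
Now $\frac1{16}\Theta^2=\frac32|W|^2+3\sqrt2\,|W||F|+3|F|^2$, and its integral is conformally invariant. Hence \eqref{e:CGB} and Proposition \ref{p:gauge} give
\[
\int_X\big(\tfrac34|Z|^2+9|F|^2\big)\dV\leq-12\pi^2\chi(X^4)+\int_X\big(12|F|^2+3\sqrt2\,|W||F|+3|W|^2\big)\dV+\frac{\epsilon}{16}.
\]
Letting $\epsilon\to0$, we see that the expression in braces in Theorem \ref{t:main} is non-negative, and that the theorem holds with the constant $4096/9<456$. \qed

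\end{document}
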